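\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\wh\widehat
\let\ul\underline
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ent}{\mathrm{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\title[The Variational Principle Out of Equilibrium]{The Variational Principle Out of Equilibrium: Sharp Error Terms, and Typical Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Ovadia, Brown, and Rodriguez Hertz proved a variational principle for the pressure out of equilibrium of a skew-product which depends only on the past, under a bounded distortion hypothesis. We replace both hypotheses by explicit error terms, for all continuous potentials and all skew-products with unstable holonomies. Both error terms are sharp, and if either hypothesis is dropped then no affine entropy gives an exact formula in general. For H\"older cocycles of $C^{1+\alpha}$ diffeomorphisms of a $d$-manifold, with no holonomies at all, we prove an exact variational principle after almost every $\gamma$-H\"older change of fiber coordinates, for $\gamma\leq h_{\mathrm{top}}/d$. This range is optimal.
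\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free energy of a lattice system can be computed in two ways: as the growth rate of a partition function, or as the best balance between entropy and energy which a stationary state can achieve. The agreement of the two is the variational principle (\cite{Ruelle,Walters}). For a continuous function $f$ on a compact transitive topological Markov shift $(\Sigma,T)$, it reads
$$P(f):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\max_{[w]}e^{S_nf}=\max_\mu\Big\{h_\mu(T)+\int f\,d\mu\Big\},$$
where $S_nf$ is the Birkhoff sum and $\mu$ ranges over invariant probabilities.

For an extension of a dynamical system there are several such principles, depending on which part of the entropy is counted. In \cite{LW}, Ledrappier and Walters count the entropy of the fibers. In \cite{FH}, Feng and Huang weigh the entropy of a system against that of a factor. In \cite{HWZ}, Hu, Wu, and Zhu count the entropy along the unstable foliation of a partially hyperbolic diffeomorphism.

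In \cite{BBR}, motivated by random dynamics driven by a Gibbs measure, Ben Ovadia, Brown, and Rodriguez Hertz consider a skew-product $\wh F(\omega,t)=(T\omega,F_\omega t)$ on $\Sigma\times X$, with $X$ compact. They attach to a potential $\phi$ on $\Sigma\times X$ the {\em pressure out of equilibrium} (POE),
$$\wh P(\phi):=\limsup_{n\to\infty}\frac1n\log\sup_{t\in X}\sum_{|w|=n}\max_{\omega\in[w]}e^{S_n\phi(\omega,t)}.$$
Their main theorem (\cite[Theorem 6.7]{BBR}) concerns H\"older data and has two hypotheses. The first is that $F_\omega$ depends only on $(\omega_i)_{i\leq0}$. The second, called {\em $\phi$-holonomies}, is that $S_n\phi(\cdot,t)$ has uniformly bounded oscillation on cylinders of length $n+1$. The conclusion is
\begin{equation}\label{eq:BBR}
\wh P(\phi)=P^u(\phi):=\max_\nu\Big\{h^u_\nu+\int\phi\,d\nu\Big\}.
\end{equation}
Here $\nu$ is $\wh F$-invariant, and $h^u_\nu$ is its entropy along the lifts of the unstable leaves of $\Sigma$. Without the two hypotheses they obtain only (\cite[Theorem 5.1]{BBR})
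\begin{equation}\label{eq:BBRupper}
\wh P(\phi)\leq P^\pi(\phi):=\max_\nu\Big\{h_{\pi_*\nu}(T)+\int\phi\,d\nu\Big\},
\end{equation}
where $\pi$ is the projection to $\Sigma$. In \cite{BO}, Ben Ovadia gives a second proof of \eqref{eq:BBR} by transfer operators, again working with past dependence and $\phi$-holonomies.

In this paper we determine what becomes of \eqref{eq:BBR} without these hypotheses.

Our first result (Theorem \ref{thm:main}) applies to every continuous potential and every continuous skew-product with unstable holonomies, which are needed in order to define $h^u_\nu$. We define two {\em memory exponents} $\theta^\pm\in[0,1]$ and prove, with $h:=h_{\mathrm{top}}(T)$,
\begin{equation}\label{eq:introMain}
\max_\nu\Big\{(1-\theta^+)h^u_\nu+\int\phi\,d\nu\Big\}\leq\wh P(\phi)\leq P^u(\phi)+\theta^-h.
\end{equation}
Past dependence implies $\theta^+=0$, and $\phi$-holonomies imply $\theta^-=0$. So \eqref{eq:introMain} contains \eqref{eq:BBR}.

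The exponents are easy to estimate. Suppose that the Lipschitz constants of the iterated fiber maps grow at the exponential rate $\lambda$, and that the dependence of $F_\omega$ on distant coordinates decays at the exponential rate $\kappa>\lambda$. Then for all continuous $\phi$ (Corollary \ref{cor:lip}),
\begin{equation}\label{eq:introLip}
|\wh P(\phi)-P^u(\phi)|\leq\frac\lambda\kappa\,h.
\end{equation}
In particular \eqref{eq:BBR} holds exactly, with neither hypothesis, when $\lambda=0$ or $\kappa=\infty$.

These statements are optimal (Theorem \ref{thm:optimal}). For each value of $\lambda/\kappa$ in $(0,1)$, the bound \eqref{eq:introLip} is attained with either sign. A modulus of continuity in $\omega$ guarantees \eqref{eq:BBR} for Lipschitz fiber maps if and only if it decays super-exponentially. Moreover, if either hypothesis of \cite{BBR} is dropped, then {\em no} affine function of $\nu$ can take the place of $h_\nu^u$ in \eqref{eq:BBR} in general.

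The reason for the failure is that the POE depends on the coordinates in the fibers. This suggests asking for its value in typical coordinates, and there we find an exact formula with no structural hypothesis (Theorem \ref{thm:typical}). Let $F$ be any H\"older cocycle of $C^{1+\alpha}$ diffeomorphisms of a closed $d$-manifold. Conjugate it by a small random change of fiber coordinates which is $\gamma$-H\"older in $\omega$. If $\gamma\leq h/d$, then almost surely
\begin{equation}\label{eq:introTypical}
\wh P(\phi)=\max_\nu\Big\{h_{\pi_*\nu}(T)+\int\phi\,d\nu\Big\}\quad\text{for every continuous }\phi.
\end{equation}
No holonomies, bunching, or one-sidedness are assumed. For every $\gamma>h/d$ we give an example where almost surely no affine entropy works. For a fixed $\phi$ and small $\gamma$, the formula holds even for continuous cocycles of homeomorphisms. This yields a necessary and sufficient condition for \eqref{eq:BBR} to hold in all past dependent H\"older coordinates (Corollary \ref{cor:criterion}).

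Finally, in \S\ref{sec:gibbs} we show that exponential moment estimates for Gibbs processes, which are the main application in \cite{BBR}, do not need $\phi$-holonomies.

We use several known ideas. Proposition \ref{prop:leaf} is a symbolic version of the principle of \cite{HWZ}, and in the past dependent case it is essentially in \cite{BBR} (see Remark 6.4 there). We include a short proof, following Misiurewicz \cite{Mis}. The proof of \eqref{eq:introTypical} uses Kaufman's energy method for Marstrand's projection theorem (\cite{Kaufman}); see \cite{BDE} for related arguments with random series on Cantor sets. The concentration argument in Proposition \ref{prop:random} is of the kind used for random fractals in \cite{SS}. A dependence of dimension formulas on the fiber coordinates is exhibited in \cite[Example 2.20]{BL}.

\section{Pressure out of Equilibrium}

\noindent\textbf{Setup:}
\begin{enumerate}
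\item $(\Sigma,T)$ is a two-sided transitive topological Markov shift on a finite alphabet, with the metric $e^{-\min\{|i|:\,\omega_i\neq\omega_i'\}}$ and topological entropy $h$. All words are admissible.
\item We write $\omega^-:=(\omega_i)_{i<0}$ for the past, $\omega^+:=(\omega_i)_{i\geq0}$ for the future, and $V(\omega)$ for the set of sequences with the same past as $\omega$.
\item $X$ is a compact metric space, and $\wh F(\omega,t)=(T\omega,F_\omega t)$ is a homeomorphism of $Y:=\Sigma\times X$. We set $F^n_\omega:=F_{T^{n-1}\omega}\circ\cdots\circ F_\omega$. The set of $\wh F$-invariant probabilities is $\cM$.
\item $\phi\in C(Y)$, and $S_n\phi:=\sum_{j=0}^{n-1}\phi\circ\wh F^j$.
\item For $|w|=n$, the symbol $[w]$ denotes the set $\{\omega_0\cdots\omega_{n-1}=w\}$, in $\Sigma$ or in $Y$. These sets form the partition $\cC_n$ of $Y$, and $\cC:=\cC_1$.
\end{enumerate}
The letter $C$ denotes constants which may change from line to line.

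\begin{definition}[Partition functions]
For $K\subseteq Y$, set
$$Z_n(K):=\sum_{|w|=n}\ \sup_{K\cap[w]}e^{S_n\phi},\qquad\wh Z_n:=\sup_{t\in X}Z_n(\Sigma\times\{t\}),$$
where empty intersections contribute $0$. Thus $\wh P(\phi)=\limsup\frac1n\log\wh Z_n$. We denote the limit inferior by $\ul P(\phi)$.
\end{definition}

Both pressures are $1$-Lipschitz in $\phi$ for the supremum norm. Splitting a word into two parts gives
\begin{equation}\label{eq:split}
Z_{n+m}(K)\leq Z_n(K)\cdot\max_{|u|=n}Z_m\big(\wh F^n(K\cap[u])\big).
\end{equation}

\begin{definition}[The hypotheses of \cite{BBR}]
We call $F$ {\em past dependent} if $F_\omega$ depends only on $(\omega_i)_{i\leq0}$. It has {\em $\phi$-holonomies} if $|S_n\phi(\omega,t)-S_n\phi(\omega',t)|$ is bounded over all $n$, all $t$, and all $\omega,\omega'$ which agree on $[0,n]$.
\end{definition}

\section{Entropy out of Equilibrium}

\begin{definition}[Leaf partitions]
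A {\em leaf partition} is a partition $\eta$ of $Y$ into the fibers of a continuous map $\varpi$ onto a compact metric space, such that $\wh F^{-1}\eta=\eta\vee\cC$.
\end{definition}

The partition $\xi_0:=\{V(\omega)\times X\}_\omega$ is always a leaf partition, and $\Ent_\nu(\cC|\xi_0)=h_{\pi_*\nu}(T)$ for $\nu\in\cM$. Holonomies provide a finer one.

\begin{definition}[Unstable holonomies]
For $\omega'\in V(\omega)$ let
$$H^k_{\omega\omega'}:=F^k_{T^{-k}\omega'}\circ(F^k_{T^{-k}\omega})^{-1}.$$
We say that $F$ has {\em unstable holonomies} if $H^k_{\omega\omega'}t$ converges, uniformly in $(\omega,\omega',t)$, to a limit $H_{\omega\omega'}t$. No rate is required.
\end{definition}

The limit is jointly continuous, and satisfies $H_{\omega\omega}=\mathrm{Id}$ and $H_{\omega'\omega''}H_{\omega\omega'}=H_{\omega\omega''}$. Hence the sets
$$\xi(\omega,t):=\{(\omega',H_{\omega\omega'}t):\omega'\in V(\omega)\}$$
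form a partition $\xi$. They are the fibers of the continuous map $(\omega,t)\mapsto(\omega^-,H_{\omega\omega^*}t)$, where $\omega^*\in V(\omega)$ has a fixed future depending only on $\omega_{-1}$. If $\omega'\in V(\omega)$ and $\omega_0'=\omega_0$, then $H_{T\omega\,T\omega'}F_\omega=F_{\omega'}H_{\omega\omega'}$. Therefore $\xi$ is a leaf partition.

\begin{definition}[Entropy out of equilibrium]
If $F$ has unstable holonomies, we set $h^u_\nu:=\Ent_\nu(\cC|\xi)$ for $\nu\in\cM$.
\end{definition}

\begin{lemma}\label{lem:entropy}
Let $\eta$ be a leaf partition.
\begin{enumerate}
\item The function $m\mapsto\Ent_m(\cC|\eta)$ is concave and upper semi-continuous on the space of all probabilities on $Y$.
\item For every probability $m$ and $0\leq k\leq n$,
$$\Ent_m(\cC_n|\eta\vee\cC_k)=\sum_{j=k}^{n-1}\Ent_{\wh F^j_*m}(\cC|\eta).$$
\item For $\nu\in\cM$ and $0\leq k\leq n$,
$$(n-k)\Ent_\nu(\cC|\eta)+n\int\phi\,d\nu\leq\log\sup_{W\in\eta\vee\cC_k}Z_n(W).$$
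\end{enumerate}
\end{lemma}
\begin{proof}
(1) We claim that
$$\Ent_m(\cC|\eta)=\inf_q\int-\log q_{\omega_0}(\varpi(\omega,t))\,dm,$$
where $q$ runs over continuous maps from $\varpi(Y)$ to strictly positive probability vectors on the alphabet. Jensen's inequality gives ``$\leq$''. For ``$\geq$'', approximate the vector of conditional probabilities of $\cC$ in $L^1(\varpi_*m)$ by continuous probability vectors, and mix these with the uniform vector with weight $\delta$. The limit of the integrals is at most $\Ent_m(\cC|\eta)-\log(1-\delta)$. So our function is an infimum of continuous affine functions.

(2) This is the chain rule, since $\eta\vee\cC_j=\wh F^{-j}\eta$.

(3) Every probability $m$ on a set $W$ satisfies $\Ent_m(\cC_n)+\int S_n\phi\,dm\leq\log Z_n(W)$, by Jensen's inequality. Apply this to the conditionals of $\nu$ on the atoms of $\eta\vee\cC_k$, integrate, and use (2).
\end{proof}

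\begin{remark}\text{ }
\begin{enumerate}
\item As $\xi$ refines $\xi_0$, we have $0\leq h^u_\nu\leq h_{\pi_*\nu}(T)\leq h$. By Lemma \ref{lem:entropy}(1), the maxima in \eqref{eq:BBR}, \eqref{eq:BBRupper} and \eqref{eq:introMain} are attained.
\item If $F$ is past dependent, then $H^k_{\omega\omega'}=\mathrm{Id}$ and $\xi=\{V(\omega)\times\{t\}\}$. By Lemma \ref{lem:entropy}(2), $h_\nu^u=\frac1n\Ent_\nu(\cC_n|\xi)$ is then the entropy of \cite[Definition 3.4]{BBR}.
\end{enumerate}
\end{remark}

\section{Variational Principle: Upper Bounds}

\begin{prop}\label{prop:leaf}
Let $\eta$ be a leaf partition and $U_n:=\sup_{W\in\eta}Z_n(W)$. Then
$$\lim_{n\to\infty}\frac1n\log U_n=P_\eta(\phi):=\max_{\nu\in\cM}\Big\{\Ent_\nu(\cC|\eta)+\int\phi\,d\nu\Big\}.$$
\end{prop}
\begin{proof}
Lemma \ref{lem:entropy}(3) with $k=0$ gives $\frac1n\log U_n\geq P_\eta(\phi)$. Conversely, take $W_n\in\eta$ with $Z_n(W_n)\geq U_n/2$. Choose a maximum point of $S_n\phi$ in each non-empty $W_n\cap[w]$, and let $m_n$ be the probability on these points with weights proportional to $e^{S_n\phi}$. Put $\nu_n:=\frac1n\sum_{j<n}\wh F^j_*m_n$. Since $m_n$ is carried by one atom, Lemma \ref{lem:entropy}(2) and concavity give
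$$\log Z_n(W_n)=\Ent_{m_n}(\cC_n|\eta)+\int S_n\phi\,dm_n\leq n\Big(\Ent_{\nu_n}(\cC|\eta)+\int\phi\,d\nu_n\Big).$$
All limit points of $\nu_n$ are invariant, so upper semi-continuity finishes the proof.
\end{proof}

Note that $P_\xi=P^u$ and $P_{\xi_0}=P^\pi$.

\begin{prop}[Upper bounds]\label{prop:upper}\text{ }
\begin{enumerate}
\item We always have $\wh P(\phi)\leq\limsup\frac1n\log Z_n(Y)\leq P^\pi(\phi)$.
\item If $F$ has unstable holonomies, then
$$\limsup_{n\to\infty}\frac1n\log\sup_{\omega,t}Z_n(V(\omega)\times\{t\})\leq P^u(\phi).$$
\end{enumerate}
\end{prop}
\begin{proof}
Say that a family $\mathcal K$ of sets is {\em attracted} to a leaf partition $\eta$ if the following holds. For every $\delta>0$ and all large $n$, each set $\wh F^n(K\cap[u])$ with $K\in\mathcal K$ and $|u|=n$ lies in the $\delta$-neighborhood of an atom of $\eta$.

For such a family let $B_n:=\sup_{K\in\mathcal K}Z_n(K)$. Fix $m$. Choose $\delta$ so that $\delta$-close points lie in the same element of $\cC_m$, and their values of $S_m\phi$ differ by at most $\log2$. By \eqref{eq:split}, $B_{n+m}\leq2U_mB_n$ for all large $n$. Thus $\limsup\frac1n\log B_n\leq\frac1m\log(2U_m)$, which tends to $P_\eta(\phi)$ as $m\to\infty$.

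The family $\{Y\}$ is attracted to $\xi_0$. Indeed, points of $\wh F^n[u]$ share the coordinates in $[-n,-1]$, and so they can be moved into one atom by changing only coordinates below $-n$. This proves (1).

For (2), let $\omega\in[u]$ and $(\sigma,s):=\wh F^n(\omega,t)$. Then
$$\wh F^n\big((V(\omega)\cap[u])\times\{t\}\big)=\{(\sigma',H^n_{\sigma\sigma'}s):\sigma'\in V(\sigma)\}.$$
So the sets $V(\omega)\times\{t\}$ are attracted to $\xi$.
\end{proof}

\section{Variational Principle}

\begin{definition}[Memory exponents]
Assume that $F$ has unstable holonomies. For $k\geq0$, set
\begin{align*}
\Delta_n^-(k)&:=\sup\{|S_n\phi(\omega,t)-S_n\phi(\omega',t)|:t\in X,\ \omega_i=\omega_i'\ \forall i\geq-k\},\\
\Delta_n^+(k)&:=\sup\{|S_n\phi(\omega',H_{\omega\omega'}t)-S_n\phi(\omega',t)|:t\in X,\ \omega_i=\omega_i'\ \forall i<k\}.
\end{align*}
Let $\theta^\pm=\theta^\pm(\phi)$ be the infimum of those $\theta\in(0,1)$ for which $\Delta^\pm_n(\lceil\theta n\rceil)=o(n)$. If there are none, let $\theta^\pm:=1$.
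\end{definition}

Note that $\Delta_n^\pm(k)$ is non-increasing in $k$. Past dependence gives $\Delta_n^+(0)=0$, and $\phi$-holonomies give $\Delta^-_n(0)=O(1)$. So the next theorem contains \cite[Theorem 6.7]{BBR}.

\begin{theorem}[POE variational principle with error terms]\label{thm:main}
Assume that $F$ has unstable holonomies. Then for every $\phi\in C(Y)$,
$$\max_{\nu\in\cM}\Big\{(1-\theta^+)h_\nu^u+\int\phi\,d\nu\Big\}\leq\ul P(\phi)\leq\wh P(\phi)\leq P^u(\phi)+\theta^-h.$$
In particular, if $\theta^+=\theta^-=0$, then $\frac1n\log\wh Z_n$ converges to $P^u(\phi)$.
\end{theorem}
\begin{proof}\text{ }

\medskip
\textbf{Step 1:} The upper bound. If $\theta^-=1$, it follows from $\wh P\leq P^\pi\leq P^u+h$. Otherwise take $\theta\in(\theta^-,1)$ and $k:=\lceil\theta n\rceil$. For each word $v$ of length $k$, fix $\omega^v\in\Sigma$ whose past ends with $v$. If the past of $\omega$ ends with $v$, we may replace it with the past of $\omega^v$. This keeps the future, and changes $S_n\phi(\omega,t)$ by at most $\Delta_n^-(k)$. Hence
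$$Z_n(\Sigma\times\{t\})\leq e^{\Delta_n^-(k)}\sum_{|v|=k}Z_n(V(\omega^v)\times\{t\}).$$
The sum has $e^{hk+o(k)}$ terms. By Proposition \ref{prop:upper}(2), $\wh P(\phi)\leq\theta h+P^u(\phi)$. Let $\theta\downarrow\theta^-$.

\medskip
\textbf{Step 2:} The lower bound. Fix $\nu\in\cM$. If $\theta^+=1$, use $\log\wh Z_n\geq\max S_n\phi\geq n\int\phi\,d\nu$. Otherwise take $\theta\in(\theta^+,1)$ and $k:=\lceil\theta n\rceil$. The atom $W$ of $\xi\vee\cC_k$ through $(\omega,t)$ consists of the points $(\omega',H_{\omega\omega'}t)$ with $\omega_i'=\omega_i$ for all $i<k$. Therefore
$$Z_n(W)\leq e^{\Delta_n^+(k)}Z_n(\Sigma\times\{t\})\leq e^{\Delta_n^+(k)}\wh Z_n.$$
By Lemma \ref{lem:entropy}(3), $(n-k)h^u_\nu+n\int\phi\,d\nu\leq\log\wh Z_n+o(n)$. Divide by $n$, let $n\to\infty$, and then let $\theta\downarrow\theta^+$.
\end{proof}

\begin{definition}[Expansion rate and decay rate]
Set
$$\var_nF:=\sup\{\dist(F_\omega t,F_{\omega'}t):t\in X,\ \omega_i=\omega'_i\ \forall|i|\leq n\}.$$
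When the maps $F_\omega$ are uniformly Lipschitz, set
$$\lambda:=\lim_{n\to\infty}\frac1n\log^+\sup_\omega\Lip(F_\omega^n),\qquad\kappa:=\liminf_{n\to\infty}\frac{-1}n\log\var_nF\in[0,\infty].$$
\end{definition}

\begin{cor}\label{cor:lip}
Assume that the maps $F_\omega$ are uniformly Lipschitz and that $\lambda<\kappa$. Then $F$ has unstable holonomies, and $\theta^\pm(\phi)\leq\lambda/\kappa$ for every $\phi\in C(Y)$. Consequently,
$$P^u(\phi)-\frac\lambda\kappa h\leq\ul P(\phi)\leq\wh P(\phi)\leq P^u(\phi)+\frac\lambda\kappa h.$$
If $\lambda=0$ or $\kappa=\infty$, then $\ul P=\wh P=P^u$ on all of $C(Y)$.
\end{cor}
\begin{proof}
Fix $\lambda<\lambda'<\kappa'<\kappa$. The holonomies come from the usual bunching argument (cf. \cite{AV}). Let $\omega_i=\omega_i'$ for all $i<k$, where $k\geq0$. With $y:=(F^{j+1}_{T^{-j-1}\omega})^{-1}t$, we have
$$H^{j+1}_{\omega\omega'}t=F^j_{T^{-j}\omega'}(F_{T^{-j-1}\omega'}y),\qquad H^j_{\omega\omega'}t=F^j_{T^{-j}\omega'}(F_{T^{-j-1}\omega}y).$$
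These points are at distance at most $Ce^{\lambda'j}\var_{k+j}F\leq Ce^{\lambda'j-\kappa'(k+j)}$. Summing over $j$ shows that the holonomies exist, and that $\dist(H_{\omega\omega'}t,t)\leq Ce^{-\kappa'k}$. So for $l\leq n$,
$$\dist(F^l_{\omega'}H_{\omega\omega'}t,F^l_{\omega'}t)\leq Ce^{\lambda'n-\kappa'k}.$$
Next let $\omega_i=\omega_i'$ for all $i\geq-k$. Replacing one map at a time, we get for $l\leq n$,
$$\dist(F_\omega^lt,F^l_{\omega'}t)\leq C\sum_{j<l}e^{\lambda'(l-j-1)}\var_{k+j}F\leq Ce^{\lambda'n-\kappa'k},$$
while $\dist(T^l\omega,T^l\omega')\leq e^{-k}$.

If $k=\lceil\theta n\rceil$ with $\theta>\lambda'/\kappa'$, then all these bounds tend to $0$. As $\phi$ is uniformly continuous, $\Delta_n^\pm(k)=o(n)$. Let $\lambda'\downarrow\lambda$ and $\kappa'\uparrow\kappa$, and apply Theorem \ref{thm:main}.
\end{proof}

One might hope to remove the error terms by using a different entropy.

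\begin{definition}\label{def:admits}
A skew-product {\em admits an entropy} if there is a convex (for example, affine) function $\mathfrak h:\cM\to\mathbb R$ such that for every H\"older $\phi$,
$$\wh P(\phi)=\max_{\nu\in\cM}\Big\{\mathfrak h(\nu)+\int\phi\,d\nu\Big\}.$$
\end{definition}

\begin{theorem}[Optimality]\label{thm:optimal}
Let $\Sigma=\{0,1\}^{\mathbb Z}$, let $X$ be the sphere of dimension $d\geq1$, and let $\theta\in(0,1)$. Each of the following occurs for some H\"older cocycle $F$ of M\"obius maps and some H\"older potential $\phi$.
\begin{enumerate}
\item $F$ is past dependent, $\theta^-=\lambda/\kappa=\theta$, and $\wh P(\phi)=P^u(\phi)+\theta h$. Moreover, $F$ admits no entropy.
\item $F$ has $\psi$-holonomies for every H\"older $\psi$, $\theta^+=\lambda/\kappa=\theta$, and $\wh P(\phi)=P^u(\phi)-\theta h$. Moreover, $F$ admits no entropy.
\item $F$ is past dependent, $\var_nF=O(\varrho_n)$, and $\wh P(\phi)>P^u(\phi)$. Here $\varrho_n\downarrow0$ is any prescribed positive sequence with $\varrho_n^{1/n}\not\to0$.
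\item $F$ is past dependent, $\lambda<\kappa$, and $\ul P(\phi)<\wh P(\phi)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:examples}.

\begin{remark}\text{ }
\begin{enumerate}
\item If $\varrho_n^{1/n}\to0$, then $\var_nF=O(\varrho_n)$ implies $\kappa=\infty$. So item (3) and Corollary \ref{cor:lip} identify exactly which moduli guarantee \eqref{eq:BBR} for Lipschitz fiber maps.
\item Convex duality gives formal variational principles, with a concave entropy function, for very general pressure functionals (\cite{BCMV}). Items (1) and (2) show that for the POE such a function cannot in general be affine.
\item The examples in (1) and (4) have both stable and unstable holonomies. So, contrary to \cite[Remark 6.2(2)]{BBR}, these do not imply $\phi$-holonomies. Also, the existence of the limit in \cite[Lemma 2.3]{BBR} needs an additional hypothesis. The statement of \cite[Theorem 6.7]{BBR} is not affected.
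\end{enumerate}
\end{remark}

\section{Variational Principle in Typical Coordinates}\label{sec:typical}

\noindent\textbf{Setup:}
\begin{enumerate}
\item $X$ is a closed Riemannian manifold of dimension $d\geq1$. No holonomies are assumed.
\item $\mathsf V_1,\ldots,\mathsf V_N$ are smooth vector fields which span every tangent space. For $c\in\mathbb R^N$, $\Phi_c$ is the time-one map of $\sum_ic_i\mathsf V_i$. Thus $\Phi_c^{-1}=\Phi_{-c}$.
\item $\zeta=(\zeta_u)$ is a family of independent random vectors, uniform on $[-1,1]^N$, indexed by the non-empty words.
\item Given $\gamma>0$, fix any $\varepsilon>0$ with $\varepsilon\sum_{k\geq1}e^{-\gamma k}\leq c_0$, where $c_0$ comes from Lemma \ref{lem:trans} below. Set
\begin{equation}\label{eq:series}
c(\omega):=\varepsilon\sum_{k\geq1}e^{-\gamma k}\zeta_{\omega_{-k}\cdots\omega_{-1}},\qquad D(\omega,s):=(\omega,\Phi_{c(\omega)}s).
\end{equation}
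\item $\wh P_\zeta(\phi)$ and $\ul P_\zeta(\phi)$ are the pressures of $\phi\circ D^{-1}$ for the skew-product $D\wh FD^{-1}$. Equivalently, they are the upper and lower growth rates of $\sup_tZ_n(K_t)$, where $K_t:=D^{-1}(\Sigma\times\{t\})$.
\end{enumerate}
The diffeomorphism $\Phi_{c(\omega)}$ depends only on $\omega^-$, is $\gamma$-H\"older in $\omega$, and is as close to the identity as we wish. Conjugating by $D$ does not change $P^\pi$.

\begin{theorem}[Almost sure variational principle]\label{thm:typical}\text{ }
\begin{enumerate}
\item Assume that $\omega\mapsto F_\omega\in\mathrm{Diff}^1(X)$ is H\"older, with uniformly bounded $C^{1+\alpha}$ norms. If $0<\gamma\leq h/d$, then almost surely
$$\ul P_\zeta(\phi)=\wh P_\zeta(\phi)=P^\pi(\phi)\quad\text{for all }\phi\in C(Y).$$
\item For any continuous skew-product and any $\phi\in C(Y)$, there is $\gamma_0>0$ such that for each $\gamma\in(0,\gamma_0)$, almost surely $\ul P_\zeta(\phi)=\wh P_\zeta(\phi)=P^\pi(\phi)$.
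\item Let $\Sigma=\{0,1\}^{\mathbb Z}$ and let $X$ be the $d$-sphere. For every $\gamma>h/d$ there is a H\"older cocycle of M\"obius maps such that, almost surely, $D\wh FD^{-1}$ admits no entropy.
\end{enumerate}
\end{theorem}

The idea is that the maximum over $[w]$ in the POE allows a different past for each future. For small $\gamma$, varying the past moves the initial point enough to reach an orbit which is typical for a prescribed measure.

\begin{lemma}[Transversality]\label{lem:trans}
There are $c_0,C>0$ with the following property. If $c$ is uniformly distributed on an axis-parallel cube of side $\ell$ in $[-c_0,c_0]^N$, then for all $s,y\in X$ and $\delta>0$,
$$\mathbb P\big(\dist(\Phi_cs,y)\leq\delta\big)\leq C(\delta/\ell)^d.$$
\end{lemma}
\begin{proof}
Given $s_0$, choose a set $I$ of $d$ indices for which $(\mathsf V_i(s_0))_{i\in I}$ is a basis. For $s$ near $s_0$ and $c$ in a small cube about $0$, the derivative of $\Phi_cs$ in the variables $c_I$ is close, in a chart, to a fixed invertible matrix. Hence $\dist(\Phi_cs,\Phi_{c'}s)\geq C^{-1}|c-c'|$ whenever $c,c'$ agree outside $I$. By compactness the constants can be taken uniform. Once the coordinates outside $I$ are fixed, the event confines $c_I$ to a set of diameter at most $2C\delta$. Apply Fubini's theorem.
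\end{proof}

For an ergodic $\nu\in\cM$, let $\Gamma_\nu$ be the Borel set of points whose forward orbits equidistribute to $\nu$. Write $\mu:=\pi_*\nu$ and $h_\mu:=h_\mu(T)$, and let $\mu^+$ be the law of $\omega^+$.

\begin{prop}\label{prop:second}
Let $\nu\in\cM$ be ergodic. Let $m=\int m_x\,d\mu^+(x)$ be a non-zero measure carried by $\Gamma_\nu$, where $m_x$ is carried by $\{\omega^+=x\}$. Assume that for all $x$ and all words $u$, including the empty one,
\begin{equation}\label{eq:frostman}
m_x\{\omega^-\text{ ends with }u\}\leq Ce^{-b|u|}.
\end{equation}
Assume also that either $b>\gamma d$, or $b=\gamma d$ and the maps $F_\omega$ are uniformly Lipschitz. Then almost surely $\ul P_\zeta(\phi)\geq h_\mu+\int\phi\,d\nu$ for all $\phi\in C(Y)$.
\end{prop}
\begin{proof}\text{ }

\medskip
\textbf{Step 1:} A second moment bound. For $z=(\omega,s)$ let $\tau(z):=\Phi_{c(\omega)}s$, and set
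$$I(\delta):=\delta^{-d}\int(m_x\times m_x)\{(z,z'):\dist(\tau(z),\tau(z'))\leq\delta\}\,d\mu^+(x).$$
Suppose that the pasts of $z$ and $z'$ first differ at the coordinate $-k$. Then $\zeta_{\omega_{-k}\cdots\omega_{-1}}$ occurs in the series for $c(\omega)$, but not in the series for $c(\omega')$. Conditioning on all the other vectors, Lemma \ref{lem:trans} gives
$$\mathbb P\big(\dist(\tau(z),\tau(z'))\leq\delta\big)\leq\min\{1,C\delta^de^{\gamma dk}\}.$$
By \eqref{eq:frostman}, such pairs have $m_x\times m_x$-mass at most $Ce^{-bk}$, and pairs with equal pasts have mass $0$. Therefore
$$\mathbb EI(\delta)\leq C\sum_{k\geq1}e^{-bk}\min\{\delta^{-d},e^{\gamma dk}\}.$$
As $\delta\to0$, this is $O(1)$ if $b>\gamma d$, and $O(\log\frac1\delta)$ if $b=\gamma d$.

Choose $\delta_n\to0$ so that whenever $\dist(t,t')\leq\delta_n$ and $c\in[-c_0,c_0]^N$, the orbits of $(\omega,\Phi_{-c}t)$ and $(\omega,\Phi_{-c}t')$ stay $\frac1n$-close up to time $n$. In the Lipschitz case we take $\delta_n=e^{-Rn}$ with $R$ large. In both cases $\mathbb EI(\delta_n)\leq Cn$. By the Borel--Cantelli lemma, almost surely $I(\delta_n)\leq n^3$ for all large $n$. Fix such a $\zeta$.

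\medskip
\textbf{Step 2:} Counting words. Fix $\phi$ and $a>0$. Let $G_n$ be the set of $z=(\omega,s)$ with
$$S_n\phi(z)\geq n\Big(\int\phi\,d\nu-a\Big)\quad\text{and}\quad\mu[\omega_0\cdots\omega_{n-1}]\leq e^{-n(h_\mu-a)}.$$
The measure $m$ is carried by $\Gamma_\nu$, and its marginal on futures is absolutely continuous with respect to $\mu^+$. So the Shannon--McMillan--Breiman theorem gives $m(G_n)\to m(Y)>0$.

Partition $X$ into at most $C\delta_n^{-d}$ Borel sets $Q$ of diameter at most $\delta_n$. Let $\mathcal W_Q$ be the set of words $w$ of length $n$ for which $[w]$ meets $G_n\cap\tau^{-1}Q$. Let $E_Q$ be the set of futures which begin with a word in $\mathcal W_Q$. By the Cauchy--Schwarz inequality,
$$m(G_n)^2\leq\Big(\sum_Q\int_{E_Q}m_x(\tau^{-1}Q)\,d\mu^+(x)\Big)^2\leq\delta_n^dI(\delta_n)\sum_Q\mu^+(E_Q).$$
So for large $n$, some $Q$ has $\mu^+(E_Q)\geq C^{-1}n^{-3}$. For this $Q$,
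$$\#\mathcal W_Q\geq C^{-1}n^{-3}e^{n(h_\mu-a)}.$$
Fix $t\in Q$. If $z=(\omega,s)\in G_n\cap\tau^{-1}Q$, then the orbit of $D^{-1}(\omega,t)\in K_t$ stays $\frac1n$-close to the orbit of $z$ up to time $n$. Hence
$$\log Z_n(K_t)\geq n\Big(h_\mu+\int\phi\,d\nu-2a\Big)-o(n).$$
Let $n\to\infty$, and then $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
By Proposition \ref{prop:upper}(1), $\wh P_\zeta\leq P^\pi$ for every $\zeta$. The function $\nu\mapsto h_{\pi_*\nu}(T)+\int\phi\,d\nu$ is affine and upper semi-continuous, so it has an ergodic maximizer $\nu$.

(1) All three pressures are $1$-Lipschitz and $C(Y)$ is separable, so it suffices to treat one $\phi$. By Lemma \ref{lem:stable} in Appendix \ref{app:stable}, for $\mu^+$-a.e. $x$, {\em every} $\omega$ with $\omega^+=x$ belongs to $\pi(\Gamma_\nu)$.

The measure of maximal entropy of $\Sigma$ has full support, and gives mass at most $Ce^{-hk}$ to cylinders of length $k$. Restrict its marginal on pasts to those pasts which can precede $x_0$, and attach the future $x$. This defines a non-zero measure $\bar m_x$ on $\Sigma$, and $\bar m:=\int\bar m_x\,d\mu^+$ is carried by $\pi(\Gamma_\nu)$.

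By the Jankov--von Neumann theorem (\cite[Theorem 18.1]{Kechris}), the Borel set $\Gamma_\nu\subseteq\Sigma\times X$ has a universally measurable section over its projection. This section agrees $\bar m$-a.e. with a Borel section $\Sigma\to Y$. Let $m_x$ be the image of $\bar m_x$ under the latter. Then \eqref{eq:frostman} holds with $b=h\geq\gamma d$, and Proposition \ref{prop:second} applies.

(2) If $h_\mu=0$, then $\log\sup_tZ_n(K_t)\geq\max S_n\phi\geq nP^\pi(\phi)$, and any $\gamma_0$ works. Otherwise set $\gamma_0:=h_\mu/d$, and take $\gamma d<b<h_\mu$. Disintegrate $\nu=\int\nu_x\,d\mu^+(x)$ over the future. Let $J(\omega):=-\log\mu(\omega_{-1}|\omega^+)$, so that $\int J\,d\mu=h_\mu$. By the chain rule and the ergodic theorem, almost everywhere
$$-\frac1k\log\mu(\omega_{-k}\cdots\omega_{-1}|\omega^+)=\frac1k\sum_{j=0}^{k-1}J(T^{-j}\omega)\longrightarrow h_\mu.$$
So for some $C$, the set $G$ of points of $\Gamma_\nu$ with $\mu(\omega_{-k}\cdots\omega_{-1}|\omega^+)\leq Ce^{-bk}$ for all $k\geq0$ has positive $\nu$-measure. The measures $m_x:=\nu_x|_G$ satisfy \eqref{eq:frostman}, and Proposition \ref{prop:second} applies.

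(3) This is Proposition \ref{prop:random}.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $F$ be past dependent, and let $\phi\in C(Y)$. The following are equivalent.
\begin{enumerate}
\item Formula \eqref{eq:BBR} holds for $(D\wh FD^{-1},\phi\circ D^{-1})$ whenever $D(\omega,s)=(\omega,D_{\omega^-}s)$ for a H\"older family of diffeomorphisms $D_{\omega^-}$.
\item Some maximizer $\nu$ in \eqref{eq:BBRupper} satisfies $h_\nu^u=h_{\pi_*\nu}(T)$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (2) says that $P^u(\phi)=P^\pi(\phi)$. Such a conjugacy preserves past dependence and the partition $\xi$, hence also $P^u$ and $P^\pi$. By Theorem \ref{thm:main} and Proposition \ref{prop:upper}, the POE of each conjugate lies in $[P^u(\phi),P^\pi(\phi)]$. By Theorem \ref{thm:typical}(2), it equals $P^\pi(\phi)$ for some $D$.
\end{proof}

\begin{remark}\label{rmk:future}
For past dependent $F$, the equality $h_\nu^u=h_{\pi_*\nu}(T)$ holds if and only if $\nu$ is {\em future independent}, meaning that $t$ and $\omega^+$ are independent given $\omega^-$. See \cite[Theorem 4.3]{BBR}, and compare \cite{TY}.
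\end{remark}

\section{Hyperbolicity Estimates for Gibbs Processes}\label{sec:gibbs}

\noindent\textbf{Setup:}
\begin{enumerate}
\item $X$ is a compact metric space, $F$ has unstable holonomies, and $\varphi\in C(Y)$.
\item $\mu$ is the equilibrium state of a H\"older function $\psi$ on $\Sigma$ with $P(\psi)=0$, and $\mu_{\omega^-}$ is the continuous family of its conditionals on the sets $V(\omega)$.
\item $\mathcal U:=\{\nu\in\cM:\pi_*\nu=\mu,\ h^u_\nu=h_\mu(T)\}$.
\end{enumerate}

\begin{cor}\label{cor:gibbs}
The set $\mathcal U$ is non-empty and compact. Let $\chi_*:=\min_{\nu\in\mathcal U}\int\varphi\,d\nu$. Then for $\beta\geq0$,
$$\limsup_{n\to\infty}\frac1n\log\sup_{\omega^-,t}\int e^{-\beta S_n\varphi(\cdot,t)}\,d\mu_{\omega^-}\leq P^u(\psi-\beta\varphi),$$
and $P^u(\psi-\beta\varphi)=-\beta\chi_*+o(\beta)$ as $\beta\downarrow0$.
\end{cor}
\begin{proof}
By the Gibbs property, $\mu_{\omega^-}[w]\leq Ce^{S_n\psi(\omega')}$ for $|w|=n$ and all $\omega'\in V(\omega)\cap[w]$. So the integral is at most $CZ_n(V(\omega)\times\{t\})$ for the potential $\psi-\beta\varphi$, and Proposition \ref{prop:upper}(2) gives the inequality.

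Taking $\beta=0$ shows that $P^u(\psi)\geq0$. Since $h_\nu^u\leq h_{\pi_*\nu}(T)$ and $\mu$ is the unique equilibrium state, $P^u(\psi)=0$ and $\mathcal U$ is its set of maximizers. If $\nu_\beta$ is a maximizer for $\psi-\beta\varphi$, then
$$-\beta\chi_*\leq P^u(\psi-\beta\varphi)\leq-\beta\int\varphi\,d\nu_\beta.$$
By upper semi-continuity, all limit points of $\nu_\beta$ as $\beta\downarrow0$ lie in $\mathcal U$. This proves the expansion.
\end{proof}

\begin{remark}
Suppose that $F$ is past dependent and uniformly expanding on average, that is, $\int\varphi(\cdot,t)\,d\mu_{\omega^-}\geq\chi>0$ for all $\omega^-$ and $t$. By Remark \ref{rmk:future}, $\chi_*\geq\chi$. So the exponential decay of moments obtained in \cite[\S8]{BBR} holds without $\varphi$-holonomies and for merely continuous $\varphi$, with the error $o(\beta)$ in the rate in place of $O(\beta^2)$.
\end{remark}

\appendix

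\section{Examples, and Optimality}\label{app:examples}

Let $\Sigma=\{0,1\}^{\mathbb Z}$, so that $h=\log2$. Let $X=\mathbb R^d\cup\{\infty\}$ with the round metric, and view $\mathbb R$ as the first axis. Given a H\"older function $r:\Sigma\to\mathbb R$, set
$$F_\omega t:=5(t-r(\omega))+r(T\omega),\quad\text{so that}\quad F^n_\omega t=5^n(t-r(\omega))+r(T^n\omega).$$
Bounded translations are uniformly bi-Lipschitz on $X$, so $\lambda=\log5$. The map $(F^n_{\omega'})^{-1}F_\omega^n$ is the translation by $r(\omega')-r(\omega)+O(5^{-n})$, so stable holonomies always exist.

Throughout, $f\in C(\Sigma)$ satisfies $\|f\|_\infty\leq2$. Set
$$g(\omega,t):=\min\{1,|t-r(\omega)|\},\qquad\phi_f:=f-6g,\qquad P_0(f):=\max_\mu\int f\,d\mu,$$
where $g(\omega,\infty):=1$ and $\mu$ is $T$-invariant. The function $g$ is H\"older. Recall that $\max S_nf=nP_0(f)+o(n)$.

For $K\subseteq Y$, let $W_n(K)$ be the set of words $w$ of length $n$ such that $K\cap[w]$ contains a point $(\omega,s)$ with $|s-r(\omega)|\leq5^{-n}$. For a family $\mathcal K$ of sets, let
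$$L_n(f):=\sup_{K\in\mathcal K}\sum_{w\in W_n(K)}\max_{[w]}e^{S_nf},\qquad L_0(f):=1.$$

\begin{lemma}\label{lem:reduce}
Suppose that $p_n$ and $n-p_n$ are non-decreasing, and that
\begin{equation}\label{eq:Ln}
\log L_n(f)=p_nP(f)+(n-p_n)P_0(f)+o(n).
\end{equation}
Then for the potential $\phi_f$ we have $\log\sup_{K\in\mathcal K}Z_n(K)=\log L_n(f)+o(n)$.
\end{lemma}
\begin{proof}
We have $g(\wh F^j(\omega,s))=\min\{1,5^j|s-r(\omega)|\}$. If $|s-r(\omega)|\leq5^{-n}$, then $S_ng\leq1$. Since $S_nf$ oscillates by $o(n)$ on cylinders of length $n$, this proves ``$\geq$''.

For any $(\omega,s)\in K$, let $k\in[1,n]$ be the largest integer with $|s-r(\omega)|\leq5^{-k}$, or $k=0$ if there is none. Then $S_ng\geq n-k-1$, and if $k\geq1$ then $\omega_0\cdots\omega_{k-1}\in W_k(K)$. Hence
$$Z_n(K)\leq e^6\sum_{k=0}^nL_k(f)(2e^{2-6})^{n-k}\leq e^6\sum_{k=0}^nL_k(f)e^{-2(n-k)}.$$
As $P(f)\geq P_0(f)\geq-2$, \eqref{eq:Ln} bounds each term by $L_n(f)e^{o(n)}$, uniformly in $k$.
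\end{proof}

\begin{lemma}\label{lem:nogo}
Suppose that $0<p<1$ and that $\wh P(\phi_f)=pP(f)+(1-p)P_0(f)$ for all $f$. Then $\wh F$ admits no entropy. The same holds with $\wh P_\zeta$ and $D\wh FD^{-1}$ in place of $\wh P$ and $\wh F$.
\end{lemma}
\begin{proof}
Suppose that $\mathfrak h$ is as in Definition \ref{def:admits}. Let $f(\omega):=\omega_0$, and let $\nu$ be any maximizer for $\phi_f$. For a locally constant $\psi$ on $\Sigma$ and small $|a|$,
$$\wh P(\phi_{f+a\psi})\geq\wh P(\phi_f)+a\int\psi\,d\nu.$$
The function $f$ has a unique equilibrium state $\mu_f$, which is non-atomic. It also has a unique maximizing measure $\delta_{\bar1}$, where $\bar1$ is the constant sequence of ones. By uniqueness, $P(f+a\psi)$ and $P_0(f+a\psi)$ are differentiable at $a=0$, with derivatives $\int\psi\,d\mu_f$ and $\psi(\bar1)$. Therefore every maximizer satisfies
\begin{equation}\label{eq:mixture}
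\pi_*\nu=p\mu_f+(1-p)\delta_{\bar1}.
\end{equation}
Split $\nu=p\nu_1+(1-p)\nu_2$, where $\nu_2$ is $\nu$ conditioned on the invariant set $\{\bar1\}\times X$. By the convexity of $\mathfrak h$, both $\nu_1$ and $\nu_2$ are maximizers. But $\nu_2$ violates \eqref{eq:mixture}.

The same argument applies to $\wh P_\zeta$, since $D$ is bi-H\"older and $\pi\circ D=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]\text{ }

\medskip
\textbf{Step 1:} A past dependent family. Let $A=\{a_1<a_2<\cdots\}$ be an infinite set of positive integers. Put
$$r^-(\omega):=\sum_{j\geq1}\omega_{-j}5^{-a_j},\qquad r(\omega):=\sum_{i\geq0}\omega_i5^{-i}-r^-(\omega).$$
Then $F_\omega t=5t-5\omega_0+5r^-(\omega)-r^-(T\omega)$. So $F$ is past dependent, and $\var_nF=O(5^{-a_{n+1}})$.

Write $r(\omega)=\sum_{i\geq0}e_i5^{-i}$, where $e_i:=\omega_i$ for $i\notin A$ and $e_{a_j}:=\omega_{a_j}-\omega_{-j}$. The digits lie in $\{-1,0,1\}$. If two digit sequences first differ at $i$, their sums differ by at least $\frac125^{-i}$, which exceeds $2\cdot5^{-n}$ when $i<n$. So, given $t$, the inequality $|t-r(\omega)|\leq5^{-n}$ determines $e_0,\ldots,e_{n-1}$.

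It follows that $W_n(V(\omega)\times\{t\})$ has at most one element, and it has exactly one when $t=r(\omega)$. Lemma \ref{lem:reduce} with $f=0$ and $p_n=0$, together with Proposition \ref{prop:leaf}, gives $P^u(\phi_0)=0$.

It also follows that all words in $W_n(\Sigma\times\{t\})$ agree outside $A$. Conversely, prescribe symbols $x_i$ for $i\geq0$ outside $A$, and put $t:=\sum_{i\notin A}x_i5^{-i}$. Every future with these symbols has a past for which $r(\omega)=t$, namely $\omega_{-j}:=\omega_{a_j}$. So for the family $\{\Sigma\times\{t\}\}_t$,
\begin{equation}\label{eq:free}
L_n(f)=\max_x\sum_{|w|=n,\ w=x\text{ off }A}\ \max_{[w]}e^{S_nf}.
\end{equation}
Let $p_n:=\#(A\cap[0,n))$. Then $L_n(0)=2^{p_n}$, and by Lemma \ref{lem:reduce},
\begin{equation}\label{eq:density}
P^u(\phi_0)=0,\qquad\ul P(\phi_0)=h\liminf_n\frac{p_n}n,\qquad\wh P(\phi_0)=h\limsup_n\frac{p_n}n.
\end{equation}

\medskip
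\textbf{Step 2:} Items (4), (3) and (1). For (4), take a set $A$ of even integers which has no density. Then $\kappa\geq2\lambda$, and \eqref{eq:density} applies.

For (3), take $a_j:=j+\lceil\log_5^+(1/\varrho_j)\rceil$. Then $\var_nF=O(\varrho_n)$. Since $\varrho_j^{1/j}\not\to0$, we have $\limsup j/a_j>0$. So $A$ has positive upper density, and \eqref{eq:density} applies.

For (1), let $A$ consist of the last $\lfloor\theta(2k-1)\rfloor$ integers of each interval $((k-1)^2,k^2]$. Then $p_n/n\to\theta$ and $a_j\geq j/\theta$. So $\wh P(\phi_0)=P^u(\phi_0)+\theta h$, and $\theta^-\leq\lambda/\kappa\leq\theta$. Theorem \ref{thm:main} forces $\theta^-=\lambda/\kappa=\theta$.

This set $A$ and its complement cut $[0,n)$ into $O(\sqrt n)$ intervals. For each $\delta>0$, uniform continuity lets us factor \eqref{eq:free} over these intervals, with an error in the logarithm of at most $\delta\ell+C_\delta$ for an interval of length $\ell$. Up to an error of the same form, such an interval contributes $\ell P(f)$ if it lies in $A$, and $\ell P_0(f)$ otherwise. Thus \eqref{eq:Ln} holds for all $f$, and
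$$\wh P(\phi_f)=\theta P(f)+(1-\theta)P_0(f).$$
By Lemma \ref{lem:nogo}, there is no entropy.

\medskip
\textbf{Step 3:} Item (2). Let $\rho:=5^{-1/\theta}<\frac15$, and now take
\begin{equation}\label{eq:futureExample}
r(\omega):=\sum_{i\geq0}\omega_i\rho^i.
\end{equation}
Then $\var_nF=O(\rho^n)$, so $\lambda/\kappa\leq\theta$. If $\omega,\omega'$ agree on $[0,n]$ and $k\leq n$, then
$$\dist(F_\omega^kt,F^k_{\omega'}t)\leq C(5^k\rho^n+\rho^{n-k})\leq C\rho^{n-k}.$$
Also $\dist(T^k\omega,T^k\omega')\leq e^{-\min\{k,n-k\}}$. Summing over $k$ gives $\psi$-holonomies for every H\"older $\psi$.

For $\omega'\in V(\omega)$, the map $H^k_{\omega\omega'}$ is the translation by $(1-(5\rho)^k)(r(\omega')-r(\omega))$. Hence the graph of $r$ over $V(\omega)$ is an atom of $\xi$. The lift to the graph of the measure of maximal entropy therefore has $h^u_\nu=h$ and $\int\phi_0\,d\nu=0$. As $\phi_0\leq0$, we get $P^u(\phi_0)=h$.

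If two futures first differ at $i$, then
\begin{equation}\label{eq:cantor}
\tfrac34\rho^i\leq|r(\omega)-r(\omega')|\leq\tfrac54\rho^i.
\end{equation}
Since $5^{-n}=\rho^{\theta n}$, all words in $W_n(\Sigma\times\{t\})$ share their first $\theta n-O(1)$ symbols. Conversely, $W_n(V(\omega)\times\{r(\omega)\})$ contains every word which shares its first $\theta n+O(1)$ symbols with $\omega^+$. So \eqref{eq:Ln} holds for the family $\{\Sigma\times\{t\}\}_t$ with $p_n=(1-\theta)n$, and
$$\wh P(\phi_f)=(1-\theta)P(f)+\theta P_0(f).$$
By Lemma \ref{lem:nogo}, there is no entropy. Taking $f=0$ gives $\wh P(\phi_0)=P^u(\phi_0)-\theta h$. Theorem \ref{thm:main} and Corollary \ref{cor:lip} then force $\theta^+=\lambda/\kappa=\theta$.
\end{proof}

\begin{prop}\label{prop:random}
Let $\gamma>h/d$. Take $r$ as in \eqref{eq:futureExample}, with $\theta$ so small that $\sigma:=\log2/\log(1/\rho)$ satisfies $\gamma(d-\sigma)>h$. Then almost surely
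$$\wh P_\zeta(\phi_f)=(1-\theta)P(f)+\theta P_0(f)\quad\text{for all }f,$$
and so $D\wh FD^{-1}$ admits no entropy.
\end{prop}
\begin{proof}
Let $\Lambda:=r(\Sigma)$. By \eqref{eq:cantor}, for $\delta\leq R$ the part of $\Lambda$ in a ball of radius $R$ is covered by $C(R/\delta)^\sigma$ balls of radius $\delta$.

For a word $v$ of length $k$, let $c_v$ be the sum of the first $k$ terms of \eqref{eq:series} for a past which ends with $v$. Put $y_v(t):=\Phi_{-c_v}t$. Since $\Phi$ is Lipschitz in both variables, there is a deterministic constant $B\geq1$ with the following two properties.
\begin{enumerate}
\item[(a)] If $v'$ ends with $v$, then $\dist(y_v(t),y_{v'}(t))\leq\frac B2e^{-\gamma k}$.
\item[(b)] If $\omega^-$ ends with $v$, $\dist(t,t')\leq e^{-\gamma k}$, and $|\Phi_{-c(\omega)}t'-r(\omega)|\leq e^{-\gamma k}$, then $\dist(y_v(t),r(\omega))\leq Be^{-\gamma k}$.
\end{enumerate}
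Call $v$ {\em alive} for $t$ if $\dist(y_v(t),\Lambda)\leq Be^{-\gamma|v|}$. Let $N_k(t)$ be the number of alive words of length $k$.

\medskip
\textbf{Step 1:} There are few alive words. Fix $t$ and a large integer $q$. The {\em children} of a word $v$ of length $k$ are the $2^q$ words of length $k+q$ which end with $v$. Suppose that a child $v'$ is alive. By (a), and since $e^{-\gamma q}\leq\frac12$, the point of $\Lambda$ nearest to $y_{v'}(t)$ is within $Be^{-\gamma k}$ of $y_v(t)$. So $v$ is alive. Moreover, $y_{v'}(t)$ lies in one of $Ce^{\gamma q\sigma}$ balls of radius $(B+1)e^{-\gamma(k+q)}$, which are determined by $y_v(t)$.

Condition on all $\zeta_u$ with $|u|\leq k$. Apply Lemma \ref{lem:trans} to the term of index $k+1$ in $-c_{v'}$, with the later terms fixed. Each of these balls is hit with probability at most $Ce^{-\gamma qd}$. So the number $n_v$ of alive children of $v$ has conditional mean at most $C2^qe^{-\gamma q(d-\sigma)}$, with $C$ independent of $q$, $k$ and $t$. Fix $q$ so that this is at most $\frac12$.

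The variables $n_v$, $|v|=k$, are conditionally independent, since they involve disjoint sets of the remaining vectors. Put $a:=2^{-q}$. As $an_v\leq1$, we have $e^{an_v}\leq1+2an_v$, whose conditional mean is at most $e^a$. Since $n_v=0$ unless $v$ is alive,
$$\mathbb Ee^{aN_{k+q}(t)}\leq\mathbb Ee^{aN_k(t)}.$$
As $N_0\leq1$, we get $\mathbb P(N_k(t)>k^2)\leq e^{a-ak^2}$ for multiples $k$ of $q$.

Fix $e^{-\gamma k}$-dense sets $X_k\subset X$ of cardinality $O(e^{\gamma dk})$. By the Borel--Cantelli lemma, almost surely $N_k(t)\leq k^2$ for all $t\in X_k$ and all large multiples $k$ of $q$.

\medskip
\textbf{Step 2:} The pressure. Given a large $n$, let $k$ be the largest multiple of $q$ with $e^{-\gamma k}\geq5^{-n}$. Given $t'\in X$, choose $t\in X_k$ within $e^{-\gamma k}$ of it. Let $w\in W_n(K_{t'})$, and let $\omega\in[w]$ be a witness. By (b), $r(\omega)$ is within $Be^{-\gamma k}=O(5^{-n})$ of $y_v(t)$ for one of at most $k^2$ alive words $v$. By \eqref{eq:cantor}, the words in $W_n(K_{t'})$ therefore have only $O(n^2)$ different prefixes of length $\lfloor\theta n\rfloor$.

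This gives ``$\leq$'' in \eqref{eq:Ln} for the family $\{K_t\}_t$, with $p_n=(1-\theta)n$, for all $f$. The reverse inequality holds as in Step 3 above. Indeed, $c$ depends only on the past, so each set $V(\omega)\times\{r(\omega)\}$ lies in some $K_t$. Lemmas \ref{lem:reduce} and \ref{lem:nogo} finish the proof.
\end{proof}

\section{Asymptotic Orbits without Holonomies}\label{app:stable}

The next lemma replaces stable holonomies in the proof of Theorem \ref{thm:typical}(1). We prove it by the Lyapunov--Perron method.

\begin{lemma}\label{lem:stable}
Let $F$ be as in Theorem \ref{thm:typical}(1), and let $\nu\in\cM$ be ergodic. For $\nu$-a.e. $(\omega,s)$, and every $\omega'$ with the same future as $\omega$, there is $s'\in X$ with $\dist(F^k_{\omega'}s',F_\omega^ks)\to0$ and $(\omega',s')\in\Gamma_\nu$.
\end{lemma}
\begin{proof}
We may assume that $(\omega,s)\in\Gamma_\nu$. Put $s_k:=F_\omega^ks$. Let $A_{k,j}:T_{s_j}X\to T_{s_k}X$ be the derivative of $F^k_\omega\circ(F^j_\omega)^{-1}$.

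We use the Oseledets theorem with tempered constants (see \cite{BP}). For $\nu$-a.e. point it gives complementary invariant projections $\Pi_j^-$ and $\Pi_j^+$ of $T_{s_j}X$, onto the directions with negative and with non-negative exponents. It also gives $a>0$ such that for every $\delta>0$ there is $C$ with
\begin{align*}
\|A_{k,j}\Pi_j^-\|&\leq Ce^{\delta j}e^{-a(k-j)}&&(k\geq j\geq0),\\
\|A_{k,j}\Pi^+_j\|&\leq Ce^{\delta j}&&(j\geq k\geq0).
\end{align*}
Decrease $a$ so that also $\var_kF\leq Ce^{-ak}$. For large $k$ and small $y\in T_{s_k}X$,
$$\exp_{s_{k+1}}^{-1}\circ F_{T^k\omega'}\circ\exp_{s_k}(y)=A_{k+1,k}\,y+R_k(y),$$
where $R_k$ is continuous and $|R_k(y)|\leq C(e^{-ak}+|y|^{1+\alpha})$.

Choose $\sigma>0$ with $(1+\alpha)\sigma<a$, and let $\delta:=\alpha\sigma/2$. For a large $k_0$, let $\mathcal B$ be the set of sequences $y_k\in T_{s_k}X$, $k\geq k_0$, with $|y_k|\leq e^{-\sigma k}$. It is convex, and compact in the product topology. On $\mathcal B$ we have $|R_j(y_j)|\leq Ce^{-(\sigma+2\delta)j}$. Define
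$$(\Psi y)_k:=\sum_{k_0\leq j<k}A_{k,j+1}\Pi^-_{j+1}R_j(y_j)-\sum_{j\geq k}A_{k,j+1}\Pi^+_{j+1}R_j(y_j).$$
The series converges uniformly on $\mathcal B$, so $\Psi$ is continuous. Since $\sigma+\delta<a$,
$$|(\Psi y)_k|\leq C\sum_{j<k}e^{-a(k-j)}e^{-(\sigma+\delta)j}+C\sum_{j\geq k}e^{-(\sigma+\delta)j}\leq Ce^{-(\sigma+\delta)k},$$
with $C$ independent of $k_0$. So $\Psi$ maps $\mathcal B$ into itself when $k_0$ is large. By the Schauder--Tychonoff theorem it has a fixed point $y$.

This fixed point satisfies $y_{k+1}=A_{k+1,k}\,y_k+R_k(y_k)$. That is, the points $\exp_{s_k}y_k$, $k\geq k_0$, form an orbit over $\omega'$. Take $s':=(F^{k_0}_{\omega'})^{-1}(\exp_{s_{k_0}}y_{k_0})$. The forward orbits of $(\omega',s')$ and $(\omega,s)$ are asymptotic, so $(\omega',s')\in\Gamma_\nu$.
\end{proof}

\end{document}
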